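\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\fg{\mathfrak{g}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\wt{\widetilde}
\def\hQ{\widehat{Q}}
\def\jv{\langle v\rangle}
\def\ini{\mathrm{in}}
\def\dg{\mathrm{d}}
\def\od{\mathrm{o}}
\def\HS{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{From Dirac--Yang--Mills dynamics\\ to the Vlasov--Yang--Mills equation}
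\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov--Yang--Mills equation describes a collisionless plasma of particles with a non-abelian charge. We obtain it from the self-consistent Dirac--Yang--Mills dynamics of many fermions, in a semiclassical limit in which the representation of the gauge group becomes large. The result holds for every compact connected group, without cutoff or smallness assumptions, as long as the classical solution is smooth. The error is of the order of Planck's constant, in Hilbert--Schmidt and in trace norm. For non-abelian groups, earlier rigorous work dealt with prescribed gauge fields. The main difficulty is to control, uniformly in Planck's constant, the response of the fermions to a perturbation of their own field.
\end{abstract}

\section{Introduction}

We study the evolution of a large number of relativistic fermions which carry a non-abelian charge (a colour) and interact through the Yang--Mills field that they produce. Let $G$ be a compact connected Lie group, with Lie algebra $\fg$ and invariant scalar product $\xi\cdot\eta$. To a $\fg$-valued potential $A=(A_\mu)$ we associate
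\[ D_\mu=\partial_\mu+[A_\mu,\,\cdot\,],\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]. \]
Greek indices run from $0$ to $3$ and are raised with the metric $(-,+,+,+)$. We set $x^0=t$ and sum over repeated indices.

If the fermions transform in a representation $\pi$ and $\eps$ denotes Planck's constant, their charges are the operators $-i\eps\,d\pi(\xi)$. For fixed $\pi$ the charges, and with them the force, disappear as $\eps\to0$. To keep both the force and the precession of the colour of order one, the representation has to grow. We fix an irreducible unitary representation $(\pi_1,\cH_1)$ with normalized highest weight vector $\Omega$. For $k\in\bN$, let $(\pi_k,\cH_k)$ be the irreducible representation generated by $\Omega^{\otimes k}\in\cH_1^{\otimes k}$, and let
\[ \eps=\frac1k,\qquad \hQ(\xi)=-i\eps\,d\pi_k(\xi),\qquad d_k=\dim\cH_k,\qquad N=\frac{d_k}{(2\pi\eps)^3}. \]
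Then $\|\hQ(\xi)\|\le C|\xi|$ and $\frac i\eps[\hQ(\xi),\hQ(\eta)]=\hQ([\xi,\eta])$. By the Pauli principle, a phase space region of order one has room for a number of fermions of order $N$, so the mean-field coupling constant is $1/N$.

The fermions are described by a one-particle density matrix $\gamma_t$ on $L^2(\bR^3)\otimes\bC^4\otimes\cH_k$. It evolves according to the Dirac--Yang--Mills system
\begin{equation}\label{eq:DYM}
i\eps\,\partial_t\gamma_t=[H_A,\gamma_t],\qquad D_\mu F^{\mu\nu}=J^\nu[\gamma_t].
\end{equation}
With the Dirac matrices $\alpha^1,\alpha^2,\alpha^3,\beta$ and with $\alpha^0=1$, the Hamiltonian and the current are given by
\[ H_A=-i\eps\,\alpha\cdot\nabla+\beta+V(A),\qquad V(A)=\alpha^\mu\hQ(A_\mu),\qquad \xi\cdot J^\mu[\gamma]=\rho\big[\alpha^\mu\hQ(\xi)\gamma\big]. \]
Here $\rho[X](x)=N^{-1}\tr X(x;x)$, with the trace taken over $\bC^4\otimes\cH_k$.

To discuss the limit $k\to\infty$ we need a classical phase space for the colour. In the coherent state $(\pi_1(g)\Omega)^{\otimes k}$, $g\in G$, the expectation of $\hQ(\xi)$ equals $Q\cdot\xi$ for a vector $Q\in\fg$ which does not depend on $k$. These vectors form an adjoint orbit $\cO$, and $Q$ determines the projection $\Pi_Q$ onto the coherent state; see \cite{Si}. For instance, if $\pi_1$ is the defining representation of $SU(2)$, then $\pi_k$ has isospin $k/2$ and $\cO$ is a sphere. With the invariant probability measure $dQ$ on $\cO$, we put
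\[ \cT(b)=d_k\int_\cO dQ\; b(Q)\,\Pi_Q . \]
By Schur's lemma, $\cT(1)=1$. A function $b$ on $\Gamma=\bR^3\times\bR^3\times\cO$ with values in the $4\times4$ matrices is quantized by
\[ \Op(b)(x;y)=\frac1{(2\pi\eps)^3}\int dp\;\cT\Big(b\Big(\frac{x+y}2,p,\cdot\Big)\Big)\,e^{ip\cdot(x-y)/\eps}. \]
With this normalization we have the exact identities
\begin{equation}\label{eq:JOp}
\tr\Op(b)=N\int_\Gamma\tr b,\qquad J^\mu[\Op(b)](x)=\int dp\,dQ\;Q\,\tr\big(\alpha^\mu b(x,p,Q)\big).
\end{equation}
For scalar symbols, $\frac i\eps$ times the commutator corresponds, at leading order, to the Poisson bracket
\[ \{a,b\}=\nabla_pa\cdot\nabla_xb-\nabla_xa\cdot\nabla_pb+Q\cdot[\nabla_Qa,\nabla_Qb]. \]
For matrix valued symbols we use the same bilinear expression, keeping the derivatives of $a$ to the left of those of $b$.

Let $v_j=p_j+Q\cdot A_j$ be the kinetic momentum and $\jv=\sqrt{1+v^2}$. The leading symbol of $H_A$ is
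\[ h_A=Q\cdot A_0+\jv\,n,\qquad n=\frac{\alpha\cdot v+\beta}{\jv}. \]
Since $n^2=1$, it has the eigenvalues $e_\pm=Q\cdot A_0\pm\jv$ and the eigenprojections $P_\pm=(1\pm n)/2$. Suppose that $\gamma_t\simeq\Op(g_t)$. The leading order of \eqref{eq:DYM} then forces $g_t$ to commute with $h_A$. At the next order we expect the densities $f_\pm=\tr(P_\pm g_t)$ to satisfy $\partial_tf_\pm+\{e_\pm,f_\pm\}=0$. With $u_\pm=(1,\pm v/\jv)$, the characteristics of this equation are
\[ \dot x^j=u_\pm^j,\qquad \dot p_j=-u_\pm^\mu\,Q\cdot\partial_jA_\mu,\qquad \dot Q=-u_\pm^\mu[A_\mu,Q], \]
and therefore $\dot v_j=u_\pm^\mu\,Q\cdot F_{\mu j}$. These are Wong's equations \cite{W}. Furthermore $P_\pm\alpha^\mu P_\pm=u_\pm^\mu P_\pm$, so that \eqref{eq:JOp} expresses the current through $f_\pm$. In the variables $(x,v,Q)$ we arrive at the Vlasov--Yang--Mills equation
\begin{equation}\label{eq:VYM}
\begin{split}
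&u_\pm^\mu\Big(\partial_\mu f_\pm+Q\cdot F_{\mu j}\,\partial_{v_j}f_\pm-[A_\mu,Q]\cdot\nabla_Qf_\pm\Big)=0,\\
&D_\mu F^{\mu\nu}=\sum_\pm\int dv\,dQ\;u_\pm^\nu\,Q\,f_\pm .
\end{split}
\end{equation}
Its usual form is obtained for $f_-=0$. We keep $f_-$ because $-f_-(x,-v,-Q)$ plays the role of the density of antiparticles, if $\gamma_t$ is read as the deviation from the Dirac sea and the current of the sea is neglected.

Our aim is to turn this formal argument into a theorem. Equation \eqref{eq:VYM} was proposed by Heinz \cite{H} as a kinetic theory of the quark--gluon plasma. For formal derivations and applications see \cite{EGV,LM}, and for the Cauchy problem see \cite{CN}. Rigorous classical limits with growing representations go back to \cite{HPS,ST}, which treat partition functions of particles in a given Yang--Mills potential. The semiclassical dynamics of a Dirac particle in a given electromagnetic field is analyzed in \cite{GMMP,Sp,PST}. Among the results with a self-consistent abelian field, we mention \cite{LP} for the Vlasov--Poisson equation, \cite{SM} for weakly coupled WKB solutions of the Maxwell--Dirac system, and \cite{LS} for extended charges. To our knowledge, \eqref{eq:VYM} has not been derived rigorously for any non-abelian group.

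We compare the quantum state with the quantization of the classical solution in Schatten norms, as is done for Hartree equations in \cite{BPSS,DRS}, and we use an expansion of the kind familiar from adiabatic perturbation theory \cite{PST}. Three further problems have to be solved.

First, the interaction $V(A)$ is matrix valued. A perturbation of the potential therefore does not almost commute with the state, and a direct Gronwall argument loses a factor $e^{C/\eps}$. We remove the singular term with a normal form (in the spirit of \cite{Sh}) which needs only one derivative of the perturbation. Second, the projections $P_\pm$ depend on the colour, whose components do not commute for finite $k$. This creates a term as large as the transport term. We show that it drops out of the limit because of the Clifford relations. Third, natural initial data generate oscillations of size $\eps$ between positive and negative energies, which are too large to be treated as an error. We prove that they are never in resonance with the gauge field.

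\section{Main results}

We begin with the norms. Let $\Lambda=1-\eps^2\Delta$. For functions $u$ on $\bR^3$ and operators $X$ on $L^2(\bR^3)\otimes\bC^4\otimes\cH_k$, we set
\[ \|u\|_\eps=\|\Lambda u\|_{L^2},\qquad \tn X=N^{-1/2}\|\Lambda X\Lambda\|_\HS , \]
and we call $\cX$ the space of operators with $\tn X<\infty$. We write $H^\infty=\bigcap_sH^s(\bR^3)$, and $\cS$ for the space of smooth, compactly supported, $4\times4$ matrix valued functions on $\Gamma$.

Throughout the paper we fix $T>0$ and a solution $(f_\pm,\bar A)$ of \eqref{eq:VYM} with
\begin{equation}\label{eq:smooth}
f_\pm\in C_c^\infty([0,T]\times\Gamma;\bR),\qquad \bar A\in C^\infty([0,T];H^\infty).
\end{equation}
Its covariant derivative, field and current are $\bar D$, $\bar F$ and $\bar J$. From now on $h=h_{\bar A}$, $v$, $n$, $e_\pm$ and $P_\pm$ refer to $\bar A$, and $f_\pm$ are regarded as functions of $(t,x,p,Q)$. We split a symbol $b$ into its \emph{diagonal} part $b^\dg=P_+bP_++P_-bP_-$ and its \emph{off-diagonal} part $b^\od=b-b^\dg$.

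The Cauchy data for \eqref{eq:DYM} are $\gamma$, $A_j$ and $E_j=F_{0j}$, $j=1,2,3$, at time zero. They have to satisfy Gauss' law $D_jE_j=J^0[\gamma]$.

\begin{definition}\label{def:adm}
A sequence of Cauchy data $(\gamma_\ini,A_\ini,E_\ini)$, with $\gamma_\ini=\gamma_\ini^*$, is admissible if it satisfies Gauss' law and if there are hermitian $g_\ini,g'_\ini\in\cS$ and $A'_\ini,E'_\ini\in H^\infty$, all independent of $\eps$, with the following properties.
\begin{itemize}
\item[(i)] At time zero, $g_\ini$ is diagonal and $\tr(P_\pm g_\ini)=f_\pm$.
\item[(ii)] With $a_j=A_{\ini,j}-\bar A_j(0)-\eps A'_{\ini,j}$ we have, for $j=1,2,3$,
\[ \tn{\gamma_\ini-\Op(g_\ini+\eps g'_\ini)}+\|a_j\|_\eps+\|\nabla a_j\|_\eps+\|E_{\ini,j}-\bar F_{0j}(0)-\eps E'_{\ini,j}\|_\eps\le C\eps^2 . \]
\end{itemize}
\end{definition}

The off-diagonal part of $g'_\ini$ is arbitrary. The limit of $\gamma_t$ also records the spin. It is the diagonal symbol $g_t$ which equals $g_\ini$ at time zero and solves the linear equation
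\begin{equation}\label{eq:spin}
\sum_\pm P_\pm\big(\partial_tg_t+\{e_\pm,g_t\}\big)P_\pm+[\Xi,g_t]=0,\qquad \Xi=\frac{\jv}4\,n\,\{n,n\}.
\end{equation}
By Lemma \ref{lm:transport} below, $g_t$ exists and $\tr(P_\pm g_t)=f_\pm(t)$. If $g_t=\frac12(f_+P_++f_-P_-)$ holds at $t=0$, it holds for all $t$.

Our first theorem gives convergence of the state in Hilbert--Schmidt norm, together with convergence of the fields.

\begin{theorem}\label{thm:HS}
Let $(f_\pm,\bar A)$ be a solution of \eqref{eq:VYM} satisfying \eqref{eq:smooth}, and let $(\gamma_\ini,A_\ini,E_\ini)$ be admissible. For all sufficiently large $k$, the system \eqref{eq:DYM} has exactly one solution with these data, with $(\gamma,A,\partial_tA)\in C([0,T];\cX\times H^3\times H^2)$, in the gauge
\begin{equation}\label{eq:gauge}
\partial^\mu(A_\mu-\bar A_\mu)=0,\qquad A_0(0)=\bar A_0(0).
\end{equation}
There is a constant $C$, independent of $k$, such that for all $t\in[0,T]$
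\begin{equation}\label{eq:main}
\begin{split}
\|\gamma_t-\Op(g_t)\|_\HS\le\sqrt N\,\tn{\gamma_t-\Op(g_t)}&\le C\sqrt N\,\eps,\\
\|A(t)-\bar A(t)\|_{H^1}+\|F(t)-\bar F(t)\|_{L^2}+\|J[\gamma_t]-\bar J(t)\|_{L^2}&\le C\eps .
\end{split}
\end{equation}
Moreover, there is $A'\in C^\infty([0,T];H^\infty)$, independent of $k$, with
\begin{equation}\label{eq:second}
\|A(t)-\bar A(t)-\eps A'(t)\|_{H^1}\le C\eps^2 .
\end{equation}
\end{theorem}

\begin{remark}
In the temporal gauge, \eqref{eq:VYM} consists of transport equations coupled to a symmetric hyperbolic system, and smooth data give smooth solutions at least for a short time; see \cite{CN}. The theorem applies on every interval on which \eqref{eq:smooth} holds, and $\bar A$ may be given in any gauge. That the quantum solution exists on this interval is part of the conclusion. By \eqref{eq:second}, the rate $\eps$ for the potential is exact whenever $A'\ne0$.
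\end{remark}

The next theorem strengthens the topology, under one more condition on the initial state.

\begin{theorem}\label{thm:trace}
In addition to the assumptions of Theorem \ref{thm:HS}, let $\tr|\gamma_\ini-\Op(g_\ini)|\le CN\eps$. Then, for all large $k$ and all $t\in[0,T]$,
\begin{equation}\label{eq:trace}
\tr|\gamma_t-\Op(g_t)|\le CN\eps .
\end{equation}
In particular, if $c:\Gamma\to\bC$ is bounded together with all its derivatives, then
\begin{equation}\label{eq:obs}
\Big|\frac1N\tr\big(\Op(c)\gamma_t\big)-\int_\Gamma c\,\big(f_+(t)+f_-(t)\big)\Big|\le C_c\,\eps .
\end{equation}
\end{theorem}

Finally, every smooth solution which respects the Pauli principle (with two spin states) is the limit of solutions of \eqref{eq:DYM} with fermionic density matrices.

\begin{theorem}\label{thm:data}
Let $(f_\pm,\bar A)$ be a solution of \eqref{eq:VYM} satisfying \eqref{eq:smooth}, and let $g_\ini\in\cS$ be hermitian and satisfy condition (i) of Definition \ref{def:adm}. Put
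\[ \gamma_\ini=\Op\big(e^{\eps\Delta_{x,p}/4}g_\ini\big),\qquad A_{\ini,j}=\bar A_j(0). \]
Then $E_\ini$ can be chosen so that the assumptions of Theorems \ref{thm:HS} and \ref{thm:trace} hold. If $f_-=0$, $0\le f_+\le2$, $\int_\Gamma f_+=1$ and $g_\ini=\frac12f_+(0)P_+(0)$, the solution satisfies
\[ 0\le\gamma_t\le1,\qquad\tr\gamma_t=N,\qquad\tr\big|\gamma_t-\Op\big(\tfrac12f_+(t)P_+(t)\big)\big|\le CN\eps \]
for all large $k$ and all $t\in[0,T]$.
\end{theorem}

\section{Construction of an approximate solution}\label{sec:app}

In this section we solve \eqref{eq:DYM} up to errors of order $\eps^2$. The lemmas that we use are proved in Section \ref{sec:aux}.

We call a family of operators \emph{regular} if it is the Weyl quantization of functions of $(x,p)$, with values in the operators on $\bC^4\otimes\cH_k$, whose Schwartz seminorms (taken with the operator norm) are bounded uniformly in $k$. For example, $\Op(b)$ is regular for $b\in\cS$. The letter $R$ always denotes a regular family, which may change from one occurrence to the next. All bounds are uniform in $t\in[0,T]$.

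\bigskip
{\bf The reduced field equation.} Let $\Theta=\partial^\mu(A_\mu-\bar A_\mu)$. We replace the Yang--Mills equation by
\begin{equation}\label{eq:red0}
D_\mu F^{\mu\nu}+D^\nu\Theta=J^\nu[\gamma].
\end{equation}
With $\Box=\partial^\mu\partial_\mu$, this is a semilinear wave equation
\begin{equation}\label{eq:red}
\Box A^\nu+\cN^\nu(A)=J^\nu[\gamma],
\end{equation}
where $\cN(A)$ is a polynomial in $A$ and its first space-time derivatives $\partial A$. The coefficients are constants or derivatives of $\bar A$. Since $(\alpha^\mu)^\dg=\sum_\pm u_\pm^\mu P_\pm$, we have $J[\Op(g_t)]=\bar J(t)$ by \eqref{eq:JOp}. Hence $\bar A$ solves \eqref{eq:red} with the source $J[\Op(g_t)]$.

The gauge condition \eqref{eq:gauge} determines the Cauchy data of $a=A-\bar A$ at time zero:
\begin{equation}\label{eq:cauchy}
a_0=0,\qquad\partial_ta_0=\partial_ja_j,\qquad\partial_ta_j=E_j-\bar F_{0j}-[\bar A_0,a_j].
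\end{equation}
We define the Cauchy data of $A'$ by the same formulas, with $A'_\ini$ and $E'_\ini$ in place of $(a_j)$ and $(E_j-\bar F_{0j})$.

\bigskip
{\bf The expansion.} We look for an approximate solution of the form
\[ \wt A=\bar A+\eps A',\qquad\wt\gamma=\Op(g+\eps g'+\eps^2g''). \]
Let $\wt H=H_{\wt A}$, $h'=\alpha^\mu\,Q\cdot A'_\mu$, and
\[ \cD X=\partial_tX+\frac i\eps[\wt H,X]. \]
By Lemma \ref{lm:calc}(iii), for symbols $b,b',b''\in C_c^\infty([0,T]\times\Gamma)$,
\begin{equation}\label{eq:exp}
\cD\Op(b+\eps b'+\eps^2b'')=\Op\Big(\frac i\eps[h,b]+c_0+\eps c_1\Big)+\eps^2R,
\end{equation}
where
\[ \begin{split}
c_0&=i[h,b']+i[h',b]+\partial_tb+\cL b,\\
c_1&=i[h,b'']+i[h',b']+\partial_tb'+\cL b'+\cL'b+\cM b .
\end{split} \]
Here $\cL=\cL_{\bar A}$ and $\cM=\cM_{\bar A}$ are the differential operators from that lemma. The coefficients of $\cL'=\cL_{\bar A+A'}-\cL_{\bar A}$ are linear in $(A',\nabla A')$. We use two algebraic facts:
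\begin{equation}\label{eq:alg}
[h,b]=2\jv\,n\,b^\od\quad\text{for all }b,\qquad\quad[\alpha^\mu,b]^\dg=0\quad\text{for diagonal }b .
\end{equation}
The second one holds because $P_\pm\alpha^\mu P_\pm$ is a multiple of $P_\pm$.

We take $(b,b',b'')=(g,g',g'')$. Then $[h,g]=0$. By \eqref{eq:alg} and Lemma \ref{lm:transport}, the condition $c_0^\dg=0$ is exactly \eqref{eq:spin}. The condition $c_0^\od=0$ reads
\begin{equation}\label{eq:goff}
(g')^\od=\ell+\ell_*,\qquad\ell=-\frac n{2\jv}[h',g],\qquad\ell_*=\frac{in}{2\jv}(\partial_tg+\cL g).
\end{equation}
Next, $c_1^\dg=0$ is a transport equation for $(g')^\dg$. It involves
\[ [h',g']^\dg=[m,\ell]+[m,\ell_*],\qquad m=(h')^\od, \]
and the term $[m,\ell]$ is quadratic in the unknown $A'$. We claim that it vanishes. Indeed, with $q_j=Q\cdot A'_j$, the matrix $m=\alpha\cdot q-\jv^{-1}(q\cdot v)\,n$ is a linear combination of $\alpha^1,\alpha^2,\alpha^3,\beta$, so $m^2$ is a scalar. Since $[h',g]=[m,g]$ and $mn=-nm$, we find
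\[ [m,\ell]=\frac n{2\jv}\big(m[m,g]+[m,g]m\big)=\frac n{2\jv}[m^2,g]=0 . \]
Together with the terms of order $\eps$ in \eqref{eq:red}, we thus obtain the \emph{linear} system
\begin{equation}\label{eq:lin}
\begin{split}
\big((\partial_t+\cL)(g')^\dg\big)^\dg&=\sigma_0+\sigma_1\cdot(A',\partial A'),\\
\Box A'^{\nu}+d\cN^\nu(\bar A)A'&=\int dp\,dQ\;Q\,\tr(\alpha^\nu g'),
\end{split}
\end{equation}
with given coefficients $\sigma_0,\sigma_1\in C_c^\infty([0,T]\times\Gamma)$. We prescribe $(g')^\dg(0)=(g'_\ini)^\dg$.

By Lemma \ref{lm:transport}, the first equation is a linear ODE along the characteristics. For given $A'$, its solution is supported in a compact set independent of $A'$, and for every $s\in\bN$
\[ \|(g')^\dg(t)\|_{H^s(\Gamma)}\le C_s+C_s\int_0^t\|(A',\partial A')(\tau)\|_{H^s}\,d\tau . \]
The source in the second equation is bounded in $H^s$ by $C_s(1+\|(g')^\dg\|_{H^s}+\|A'\|_{H^s})$. With the energy estimate for $\Box$, Picard iteration gives a unique solution on $[0,T]$. It satisfies $A'\in C^\infty([0,T];H^\infty)$ and $g'\in C_c^\infty([0,T]\times\Gamma)$. By uniqueness, $A'$ is $\fg$-valued and $g'$ is hermitian.

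Finally, we use \eqref{eq:alg} to choose an off-diagonal $g''$ with $c_1^\od=0$. We have achieved that
\begin{equation}\label{eq:res}
\cD\wt\gamma=\eps^2R,\qquad\big\|\Box\wt A+\cN(\wt A)-J[\wt\gamma]\big\|_{H^2}\le C\eps^2 .
\end{equation}

\bigskip
{\bf The oscillating part.} Formula \eqref{eq:goff} fixes the off-diagonal part of $g'(0)$, and in general it does not match the data. The mismatch
\[ w_\ini=g'_\ini-g'(0)\in\cS \]
is hermitian and off-diagonal. Let $\cU(t;s)$ be the unitary evolution generated by $\wt H$, and let
\begin{equation}\label{eq:w}
w_t=\cU(t;0)\Op(w_\ini)\,\cU(t;0)^*,\qquad\text{so that}\quad\cD w=0 .
\end{equation}
For $l=1,2$, the commutator $\eps^{-1}[\Lambda^l,\wt H]=\eps^{-1}[\Lambda^l,V(\wt A)]$ is a polynomial of degree at most $2l-1$ in $\eps\nabla$, with uniformly bounded coefficients. By Gronwall's lemma, $\|\Lambda^l\,\cU(t;s)\Lambda^{-l}\|\le C$. It follows that
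\begin{equation}\label{eq:wbd}
\tn{w_t}+\|\Lambda^2w_t\Lambda^2\|\le C,
\end{equation}
and that every solution of $\cD X=Y$ satisfies
\begin{equation}\label{eq:duh}
\tn{X_t}\le C\tn{X_0}+C\int_0^t\tn{Y_s}\,ds .
\end{equation}

\section{Hilbert--Schmidt norm convergence}

Here we prove Theorem \ref{thm:HS}.

\bigskip
{\bf Local existence and the gauge condition.} Let $k$ be fixed. We couple $i\eps\partial_t\gamma=[H_A,\gamma]$ to \eqref{eq:red}, with the data \eqref{eq:cauchy}. The free Dirac and wave equations generate a strongly continuous group on $\cX\times H^3\times H^2$. The other terms are locally Lipschitz on this space, because $H^2$ is an algebra and $\rho$ maps $\cX$ to $H^2$ (Lemma \ref{lm:norms}). Hence there is a unique maximal solution, which continues as long as its norm stays bounded. It satisfies $\gamma_t=\gamma_t^*$.

For a $\fg$-valued test function $\xi(x)$ we have
\[ \frac i\eps[H_A,\hQ(\xi)]=\alpha^j\hQ(\partial_j\xi)+\alpha^\mu\hQ([A_\mu,\xi]), \]
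which implies $D_\nu J^\nu[\gamma]=0$. Since also $D_\nu D_\mu F^{\mu\nu}=0$, equation \eqref{eq:red0} gives the linear wave equation $D_\nu D^\nu\Theta=0$ for $\Theta\in C(H^2)\cap C^1(H^1)$. At time zero, $\Theta=0$ by \eqref{eq:cauchy}, and $D^0\Theta=0$ by \eqref{eq:red0} and Gauss' law. Thus $\Theta=0$, and we have a solution of \eqref{eq:DYM} and \eqref{eq:gauge}. Conversely, any solution of \eqref{eq:DYM} and \eqref{eq:gauge} solves the reduced system with the same data. This proves uniqueness.

\bigskip
{\bf The normal form.} Let $a=A-\wt A$. The equation for $\gamma$ becomes
\[ \cD\gamma=-\frac i\eps[V(a),\gamma]. \]
Its right side contains $\eps^{-1}[V(a),\Op(g)]$, which is of size $a/\eps$. To cancel this term, we expand $a_\mu=a_\mu^c\xi_c$ in a basis $(\xi_c)$ of $\fg$ and define
\[ \Sigma^\mu_c=\alpha^\mu\hQ(\xi_c),\qquad s^\mu_c=-\frac n{2\jv}\,(Q\cdot\xi_c)\,[\alpha^\mu,g],\qquad S(a)=a^c_\mu(x)\Op(s^\mu_c). \]
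Notice that $a$ enters $S(a)$ only as a multiplication operator. By \eqref{eq:alg}, $[h,s^\mu_c]=-(Q\cdot\xi_c)[\alpha^\mu,g]$. Hence, by Lemma \ref{lm:calc}(ii),
\begin{equation}\label{eq:cancel}
[\wt H,\Op(s^\mu_c)]+[\Sigma^\mu_c,\Op(g)]=\eps R .
\end{equation}
We define the remainder $r$ and the error $y$ by
\[ \gamma=\wt\gamma+\eps w+S(a)+r,\qquad y(t)=\tn{r_t}+\|a(t)\|_\eps+\|\partial a(t)\|_\eps . \]
By Lemma \ref{lm:norms}(ii), $\tn{S(a)}\le C\|a\|_\eps$. Admissibility, \eqref{eq:cauchy} and the choice of $w_\ini$ therefore give $y(0)\le C\eps^2$. In the next two steps we work on an interval on which
\begin{equation}\label{eq:boot}
y(t)\le\eps^{3/2}.
\end{equation}

\bigskip
{\bf Estimate for the fermions.} From \eqref{eq:res} and \eqref{eq:w} we obtain $\cD r=\eps^2R-\mathrm I-\mathrm{II}-\mathrm{III}$, with
\[ \begin{split}
\mathrm I&=\cD S(a)+\frac i\eps[V(a),\Op(g)],\\
\mathrm{II}&=i\big[V(a),\Op(g'+\eps g'')+w\big],\\
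\mathrm{III}&=\frac i\eps\big[V(a),S(a)+r\big].
\end{split} \]
For a scalar function $u$ we have $\frac i\eps[\wt H,u]=\alpha\cdot\nabla u$. Therefore
\[ \begin{split}
\mathrm I={}&(\partial_ta^c_\mu+\alpha\cdot\nabla a^c_\mu)\Op(s^\mu_c)+a^c_\mu\Op(\partial_ts^\mu_c)\\
&+\frac i\eps\,a^c_\mu\Big([\wt H,\Op(s^\mu_c)]+[\Sigma^\mu_c,\Op(g)]\Big)+\frac i\eps[a^c_\mu,\Op(g)]\,\Sigma^\mu_c .
\end{split} \]
By \eqref{eq:cancel}, the first three terms are products of components of $(a,\partial a)$ with regular operators, and Lemma \ref{lm:norms}(ii) applies to them. The last term is covered by Lemma \ref{lm:norms}(iv). Thus $\tn{\mathrm I}\le Cy$. Lemma \ref{lm:norms}(ii) and \eqref{eq:wbd} give $\tn{\mathrm{II}}\le Cy$. By Lemma \ref{lm:norms}(iii) and \eqref{eq:boot},
\[ \tn{\mathrm{III}}\le C\eps^{-3/2}\,\|\nabla a\|_\eps\,\tn{S(a)+r}\le C\eps^{-3/2}y^2\le Cy . \]
With \eqref{eq:duh}, we conclude that
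\begin{equation}\label{eq:rbd}
\tn{r_t}\le C\eps^2+C\int_0^ty(s)\,ds .
\end{equation}

\bigskip
{\bf Estimate for the field.} By \eqref{eq:red} and \eqref{eq:res}, we have $\Box a=\Phi+\eps J[w]$, where
\[ \|\Phi\|_\eps\le C\eps^2+\|\cN(\wt A+a)-\cN(\wt A)\|_\eps+\|J[S(a)+r]\|_\eps . \]
The last term is at most $Cy$ by Lemma \ref{lm:norms}(i). The difference $\cN(\wt A+a)-\cN(\wt A)$ is a polynomial in $(a,\partial a)$ without constant term, whose coefficients are uniformly bounded with all derivatives. By Lemma \ref{lm:norms}(iii) and \eqref{eq:boot}, it is bounded by $Cy$ as well.

We now apply Duhamel's formula to $(\partial_t\pm i|\nabla|)a$, and we integrate $\partial_ta$ in time to bound $a$. This gives
\[ \|a(t)\|_\eps+\|\partial a(t)\|_\eps\le C\eps^2+C\int_0^ty(s)\,ds+C\eps\sup_{\pm,\;\tau\le T}\Big\|\int_0^\tau ds\;e^{\pm is|\nabla|}J[w_s]\Big\|_\eps . \]
The supremum is at most $C\eps$ by Lemma \ref{lm:nonres}.

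\bigskip
{\bf Proof of Theorem \ref{thm:HS}.} Adding \eqref{eq:rbd} to the last estimate and applying Gronwall's lemma, we find
\begin{equation}\label{eq:y}
y(t)\le C\eps^2
\end{equation}
as long as \eqref{eq:boot} holds. For large $k$ this is a strict improvement of \eqref{eq:boot}. Since $y$ is continuous and controls the norm of the solution for fixed $k$, the solution exists on $[0,T]$ and satisfies \eqref{eq:y} there. This proves \eqref{eq:second}, because $\|u\|_{L^2}\le\|u\|_\eps$. Moreover,
\[ \gamma-\Op(g)=\eps\Op(g'+\eps g'')+\eps w+S(a)+r , \]
which gives the first line of \eqref{eq:main}. The bound for the current follows from Lemma \ref{lm:norms}(i). Finally, the curvatures of $A$ and $\wt A$ differ by $O(\eps^2)$ in $\|\cdot\|_\eps$, by \eqref{eq:y} and Lemma \ref{lm:norms}(iii), and those of $\wt A$ and $\bar A$ differ by $O(\eps)$. \qed

\section{Trace norm convergence and fermionic data}

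{\bf Proof of Theorem \ref{thm:trace}.} This time we compare $\gamma$ and $\wt\gamma$ along the unitary evolution generated by the true Hamiltonian $H_A$. By \eqref{eq:res},
\[ \partial_t\wt\gamma+\frac i\eps[H_A,\wt\gamma]=\eps^2R+\frac i\eps[V(a),\wt\gamma]. \]
Lemma \ref{lm:norms}(ii) and \eqref{eq:y} imply
\[ \tr|V(a)\wt\gamma|\le\|V(a)\Lambda^{-1}\|_\HS\,\|\Lambda\wt\gamma\|_\HS\le CN\|a\|_{L^2}\le CN\eps^2 , \]
and the same bound holds for $\wt\gamma V(a)$. Since $\tr|R|\le CN$, Duhamel's formula gives
\[ \tr|\gamma_t-\wt\gamma_t|\le\tr|\gamma_\ini-\wt\gamma_0|+CN\eps\le CN\eps . \]
This proves \eqref{eq:trace}, because $\wt\gamma-\Op(g)=\eps R$. The operators $\Op(c)$ are uniformly bounded by the Calder\'on--Vaillancourt theorem, and $\Op(c)\Op(g)=\Op(cg)+\eps R$. Thus \eqref{eq:obs} follows from \eqref{eq:trace} and \eqref{eq:JOp}. \qed

\bigskip
{\bf Proof of Theorem \ref{thm:data}.} Taylor's formula for the heat semigroup gives
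\[ \gamma_\ini=\Op\Big(g_\ini+\frac\eps4\Delta_{x,p}g_\ini\Big)+\eps^2R . \]
By Lemma \ref{lm:calc}(i), $\gamma_\ini$ satisfies the required bounds in $\tn\cdot$ and in trace norm.

It remains to solve Gauss' law. We work at time zero. Kato's inequality $|\nabla|\phi||\le|\bar D\phi|$ gives $\|\phi\|_{L^6}\le C\sum_j\|\bar D_j\phi\|_{L^2}$. By the Riesz representation theorem, for every $\sigma\in L^{6/5}$ there is $\phi\in L^6$, depending linearly on $\sigma$, with
\[ \bar D_j\bar D_j\phi=\sigma,\qquad\|\bar D_j\phi\|_{L^2}\le C\|\sigma\|_{L^{6/5}} . \]
We set $(\mathcal G\sigma)_j=\bar D_j\phi$. Since $\bar A\in L^3$, we have $\nabla\phi\in L^2$. From the identity $\Delta\phi=\sigma-\partial_j[\bar A_j,\phi]-[\bar A_j,\bar D_j\phi]$ we obtain, by induction on $s\in\bN$,
\[ \|\mathcal G\sigma\|_{H^{s+1}}\le C_s\big(\|\sigma\|_{H^s}+\|\sigma\|_{L^{6/5}}\big). \]
By \eqref{eq:JOp}, $J^0[\gamma_\ini]=e^{\eps\Delta/4}\bar J^0$, and $\bar J^0$ is smooth with compact support. Hence
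\[ E_{\ini,j}=\bar F_{0j}+\big(\mathcal G(e^{\eps\Delta/4}-1)\bar J^0\big)_j \]
satisfies Gauss' law, and the data are admissible with $A'_\ini=0$ and $E'_\ini=\frac14\mathcal G\Delta\bar J^0$.

For the last statement, let $|x,p\rangle$ denote the standard Gaussian coherent states on $\bR^3$. Then
\[ \gamma_\ini=N\int_\Gamma dx\,dp\,dQ\;|x,p\rangle\langle x,p|\otimes g_\ini(x,p,Q)\otimes\Pi_Q , \]
and the integral equals $1$ if $g_\ini$ is replaced by $1$. Thus $0\le g_\ini\le1$ implies $0\le\gamma_\ini\le1$. Moreover, $\tr\gamma_\ini=N\int f_+=N$. Both properties are preserved by the unitary evolution, and $g_t=\frac12f_+(t)P_+(t)$. \qed

\section{Auxiliary results}\label{sec:aux}

We first collect the symbolic calculus. It combines the Weyl calculus with standard properties of the Berezin--Toeplitz map $\cT$ (see \cite{BMS,Tu}), whose short proofs we include. The potential $A$ ranges over a bounded subset of $H^\infty$, and $c$ is a symbol which is bounded together with all its derivatives.

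\begin{lemma}\label{lm:calc}
Let $(B,B_0)$ be one of the pairs $(\Op(c),c)$, $(H_A,h_A)$ and $(\alpha^\mu\hQ(\xi),\alpha^\mu\,Q\cdot\xi)$.
\begin{itemize}
\item[(i)] Products of a regular family with $\Lambda$ or with $B$, in either order, are regular. Regular families satisfy $\|\Lambda^2R\Lambda^2\|+\tn R+N^{-1}\tr|R|\le C$.
\item[(ii)] For $b\in\cS$,
\[ B\Op(b)=\Op(B_0b)+\eps R,\qquad\Op(b)B=\Op(bB_0)+\eps R . \]
If the support of $b$ stays in a fixed compact set, each seminorm of $\Op(b)$ and of $R$ is bounded by a constant times some $C^m$ norm of $b$.
\item[(iii)] For $b\in\cS$,
\[ \frac i\eps[H_A,\Op(b)]=\Op\Big(\frac i\eps[h_A,b]+\cL_Ab+\eps\cM_Ab\Big)+\eps^2R . \]
The differential operators $\cL_A$ and $\cM_A$ do not depend on $\eps$, are affine in $A$ and its derivatives, and preserve hermiticity. The first one is
\begin{equation}\label{eq:L}
\cL_Ab=\frac12\big(\{h_A,b\}-\{b,h_A\}\big)-\frac i2\big[\alpha^\mu,\operatorname{div}_Q(b\,Y_{A_\mu})\big].
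\end{equation}
Here $Y_\xi$ is a vector field on $\cO$, linear in $\xi$, such that $Y_\xi(Q\cdot\eta)$ is symmetric in $\xi$ and $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
The composition theorem for Weyl operators holds for symbols with values in the bounded operators on a Hilbert space, with constants that do not depend on this space \cite[Appendix A]{T}. Since $\|\cT(b)\|\le\sup\|b\|$, this gives the first claim in (i) and the bound on the operator norm. The bound for $\tn R$ follows from Plancherel's theorem, because the fibre has dimension $4d_k$. For the trace norm we write $R$ as a product of a uniformly bounded operator with $\Lambda^{-1}\langle x\rangle^{-2}$ and $\langle x\rangle^{-2}\Lambda^{-1}$, whose Hilbert--Schmidt norms are at most $C\sqrt N$.

Next we multiply $\cT(b)$ by a charge operator. The covariance of $\Pi_Q$ under $G$ gives
\begin{equation}\label{eq:comm}
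\frac i\eps[\hQ(\xi),\cT(b)]=\cT(\{Q\cdot\xi,b\}).
\end{equation}
The orbit of the highest weight line is invariant under the complexified group. Hence, for $k=1$, the operators $e^{s\hQ(\xi)}$ induce a flow on $\cO$. Let $Y_\xi$ be its generator. Since $\Pi_Q$ is the $k$-th tensor power of the projection for $k=1$, the Leibniz rule gives, for all $k$,
\[ \eps\,Y_\xi\Pi_Q=\hQ(\xi)\Pi_Q+\Pi_Q\hQ(\xi)-2(Q\cdot\xi)\Pi_Q . \]
Taking the trace against $\hQ(\eta)$ shows that $Y_\xi(Q\cdot\eta)$ is symmetric. Integrating by parts, we find
\begin{equation}\label{eq:anti}
\hQ(\xi)\cT(b)+\cT(b)\hQ(\xi)=\cT\big(2(Q\cdot\xi)b-\eps\operatorname{div}_Q(b\,Y_\xi)\big).
\end{equation}
The Weyl symbol of $H_A$ is affine in $\hQ$. Therefore \eqref{eq:comm}, \eqref{eq:anti} and the Moyal expansion with a third order remainder prove (iii). They also prove (ii) for the last two pairs.

For the first pair it is enough to show that
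\begin{equation}\label{eq:TT}
\|\cT(c)\cT(b)-\cT(cb)\|\le C\eps\,\|c\|_{C^1(\cO)}\|b\|_{C^1(\cO)},
\end{equation}
and to apply this to the derivatives of $c$ and $b$ in $(x,p)$. The coherent states define an isometry $\iota:\cH_k\to L^2(G)$ with $\cT(b)=\iota^*b\,\iota$. The kernel of the projection $\mathbb P=\iota\iota^*$ has modulus
\[ d_k(\tr\Pi_Q\Pi_{Q'})^{1/2}\le Ck^{\frac12\dim\cO}e^{-k|Q-Q'|^2/C}, \]
by Weyl's dimension formula and the tensor structure of $\Pi_Q$. Schur's test gives $\|[\mathbb P,b]\|\le C\sqrt\eps\,\|b\|_{C^1}$. Now \eqref{eq:TT} follows from
\[ \cT(cb)-\cT(c)\cT(b)=\iota^*[\mathbb P,c]\,(1-\mathbb P)\,[b,\mathbb P]\,\iota . \qedhere \]
\end{proof}

The last term in \eqref{eq:L} comes from the non-commutativity of the colour, and it has the same order as the Poisson bracket. The next lemma shows that it does not affect the diagonal blocks.

\begin{lemma}\label{lm:transport}
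For every diagonal symbol $b$,
\begin{equation}\label{eq:diag}
(\partial_tb+\cL b)^\dg=\sum_\pm P_\pm\big(\partial_tb+\{e_\pm,b\}\big)P_\pm+[\Xi,b].
\end{equation}
For a diagonal source $\sigma$, the equation $(\partial_tb+\cL b)^\dg=\sigma$ is a linear ODE for $P_\pm bP_\pm$ along the flow of $X_\pm=\partial_t+\{e_\pm,\cdot\}$. Smooth, compactly supported data and sources give a unique diagonal solution in $C_c^\infty([0,T]\times\Gamma)$. If $\sigma=0$, then $X_\pm\tr(P_\pm b)=0$. If $\chi$ is a scalar function with $X_\pm\chi=0$, then $b=\chi P_\pm$ is a solution with $\sigma=0$.
\end{lemma}

\begin{proof}
Let $\partial_a$ denote derivatives in local coordinates on $\Gamma$, and let $n_a=\partial_an$. Differentiating $n^2=1$ shows that $n_a$ is off-diagonal, that is, it anticommutes with $n$. Differentiating $h$ and the relation $[n,b]=0$ gives
\[ (\partial_ah)^\dg=\sum_\pm(\partial_ae_\pm)P_\pm,\qquad(\partial_ah)^\od=\jv\,n_a,\qquad(\partial_ab)^\od=-\frac12\,n\,[n_a,b]. \]
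If $\omega^{aa'}$ is the Poisson tensor, the first term in \eqref{eq:L} equals
\[ \frac12\,\omega^{aa'}(\partial_ah\,\partial_{a'}b+\partial_{a'}b\,\partial_ah). \]
Its diagonal part consists of products of two diagonal factors, which give $\sum_\pm P_\pm\{e_\pm,b\}P_\pm$, and of products of two off-diagonal factors. By the Jacobi identity, the latter give
\[ \frac\jv4\,n\,\omega^{aa'}\big[n_a,[n_{a'},b]\big]=\frac\jv4\,n\,\big[\{n,n\},b\big]=[\Xi,b]. \]

In the second term of \eqref{eq:L}, the part without derivatives of $b$ is off-diagonal by \eqref{eq:alg}. For the remaining part, we regard $h$ and $n$ as functions of $p$ and of $q_\mu=Q\cdot\bar A_\mu$, and we set $n^\mu=\partial n/\partial q_\mu$. Then $\alpha^\mu=\partial h/\partial q_\mu$, so $(\alpha^\mu)^\od=\jv\,n^\mu$. Also $Y_{\bar A_\mu}n=s_{\mu\nu}n^\nu$, where $s_{\mu\nu}=Y_{\bar A_\mu}q_\nu$ is symmetric. Since $(\alpha^\mu)^\dg$ commutes with diagonal matrices, we find
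\[ \big[\alpha^\mu,Y_{\bar A_\mu}b\big]^\dg=\frac\jv2\,n\,s_{\mu\nu}\big(n^\mu[n^\nu,b]+[n^\nu,b]n^\mu\big)=\frac\jv2\,n\,\big[s_{\mu\nu}n^\mu n^\nu,b\big]. \]
This vanishes, because $n^\mu n^\nu+n^\nu n^\mu$ is a scalar by the Clifford relations. We have proved \eqref{eq:diag}.

The matrix $\Xi$ is diagonal. In terms of $b_\pm=P_\pm bP_\pm$, the equation therefore reads
\[ X_\pm b_\pm+\big[\Xi-[X_\pm P_\pm,P_\pm],\,b_\pm\big]=P_\pm\sigma P_\pm . \]
This ODE preserves the constraint $b_\pm=P_\pm b_\pm P_\pm$, and the vector fields $X_\pm$ are smooth and bounded. Existence and uniqueness follow. Taking the trace proves the statement on $\tr(P_\pm b)$. The last claim follows from \eqref{eq:diag}, since the derivatives of $P_\pm$ are off-diagonal.
\end{proof}

The following bounds involve functions $u,u'$ of limited regularity.

\begin{lemma}\label{lm:norms}
With constants independent of $k$, we have:
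\begin{itemize}
\item[(i)] $\|\rho[X]\|_\eps\le C\tn X$.
\item[(ii)] $\|u\Lambda^{-1}\|_\HS\le C\sqrt N\|u\|_{L^2}$, and $\tn{uX}+\tn{Xu}\le C\|u\|_\eps\|\Lambda^2X\Lambda^2\|$.
\item[(iii)] $\|uu'\|_\eps\le C\eps^{-3/2}\|u\|_\eps\|u'\|_\eps$. For $u\in H^3$, $\tn{uX}+\tn{Xu}\le C\eps^{-1/2}\|\nabla u\|_\eps\tn X$.
\item[(iv)] $\tn{[u,R]}\le C\eps\|\nabla u\|_\eps$ for $u\in H^3$ and regular $R$.
\end{itemize}
\end{lemma}

\begin{proof}
We rescale $x$ by $\eps$. Then $\Lambda$ becomes $1-\Delta$, and $u_\eps(x)=u(\eps x)$ satisfies
\[ \|(1-\Delta)u_\eps\|_{L^2}=\eps^{-3/2}\|u\|_\eps,\qquad\|(1-\Delta)\nabla u_\eps\|_{L^2}=\eps^{-1/2}\|\nabla u\|_\eps . \]
Recall that $\sqrt N=C\eps^{-3/2}\sqrt{d_k}$.

For (i), we write the diagonal of the kernel in momentum space. We apply the Cauchy--Schwarz inequality with the bound
\[ \sup_\eta\int dp\;\frac{\langle\eta\rangle^4}{\langle p\rangle^4\langle p-\eta\rangle^4}<\infty , \]
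and we use $|\tr M|\le\sqrt{4d_k}\,\|M\|_\HS$ on the fibre.

For (ii), the momentum space kernel of $(1-\Delta)u_\eps(1-\Delta)^{-2}$ is bounded by $C\langle p-q\rangle^2|\widehat u_\eps(p-q)|\langle q\rangle^{-2}$. Hence $\|\Lambda u\Lambda^{-2}\|_\HS\le C\sqrt N\|u\|_\eps$, which implies the second claim. The first one is obtained in the same way.

Part (iii) is the rescaled form of the inequalities $\|uu'\|_{H^2}\le C\|u\|_{H^2}\|u'\|_{H^2}$ and $\|uu'\|_{H^2}\le C\|\nabla u\|_{H^2}\|u'\|_{H^2}$. The second of them uses $\|u\|_{L^\infty}\le C\|\nabla u\|_{H^1}$.

For (iv), the rescaled kernel $R(x;y)$ and its derivatives are bounded in operator norm by $C\langle x-y\rangle^{-4}$. We apply $(1-\Delta_x)(1-\Delta_y)$ to $(u_\eps(x)-u_\eps(y))R(x;y)$. When no derivative falls on $u_\eps$, we use $\|u_\eps-u_\eps(\cdot-z)\|_{L^2}\le|z|\,\|\nabla u_\eps\|_{L^2}$. All other terms contain a first or second derivative of $u_\eps$. Thus
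\[ \|\Lambda[u,R]\Lambda\|_\HS\le C\sqrt{d_k}\,\|\nabla u_\eps\|_{H^1}\le C\sqrt N\,\eps\,\|\nabla u\|_\eps . \qedhere \]
\end{proof}

It remains to show that the oscillating part hardly radiates. The reason is that a transition between the two bands has a frequency strictly larger than the momentum which it transfers. Indeed, for $|v|,|v'|\le M$,
\begin{equation}\label{eq:gap}
\jv+\langle v'\rangle\ge|v-v'|+2\kappa,\qquad\kappa=\sqrt{1+M^2}-M>0 .
\end{equation}

\begin{lemma}\label{lm:nonres}
Let $w_t$ be defined by \eqref{eq:w}, where $w_\ini\in\cS$ is hermitian and off-diagonal at time zero. Then
\[ \sup_{\pm,\;\tau\le T}\Big\|\int_0^\tau ds\;e^{\pm is|\nabla|}J[w_s]\Big\|_\eps\le C\eps . \]
\end{lemma}

\begin{proof}
Let $\Sigma=\alpha^\mu\hQ(\xi)$ and $\omega=\pm|\nabla|$. Since $\rho[\Sigma X^*]=\overline{\rho[\Sigma X]}$, we may replace $w_\ini$ by $P_+w_\ini P_-$ and estimate $\int e^{is\omega}\rho[\Sigma w_s]\,ds$. In this proof, $O(\eps)$ refers to $\tn\cdot$ for operators and to $\|\cdot\|_\eps$ for functions. We use Lemma \ref{lm:calc}(ii), Lemma \ref{lm:norms}(i), and the bound $\tn{RwR}\le C$ which follows from \eqref{eq:wbd}.

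\medskip
\emph{Step 1: separation of the bands.} Let $\chi_\pm\in C_c^\infty([0,T]\times\Gamma)$ solve $X_\pm\chi_\pm=0$, with $\chi_\pm(0)=1$ on the support of $w_\ini$. Put $b_\pm=\chi_\pm P_\pm$. By Lemma \ref{lm:transport} and \eqref{eq:alg}, there are off-diagonal symbols $b'_\pm$ for which $c_0=0$ in \eqref{eq:exp}. Hence $B_\pm=\Op(b_\pm+\eps b'_\pm)$ satisfies $\cD B_\pm=\eps R$. Since $\cD$ is a derivation and $\cD w=0$, we have $\cD(w-B_+wB_-)=O(\eps)$. At time zero, $w-B_+wB_-=\eps R$. Thus \eqref{eq:duh} yields
\[ w_s=\Op(b_+(s))\,w_s\Op(b_-(s))+O(\eps). \]

Let $\delta>0$ be a small constant, to be chosen independently of $\eps$. We split $[0,\tau]$ into intervals of length at most $\delta$, and we decompose $b_\pm$ with a finite partition of unity on $\Gamma$. It is then enough to bound
\[ \int_Ids\;e^{is\omega}\rho[\Sigma W],\qquad W=\Op(b_+)\,w\Op(b_-), \]
where $I$ is one of the intervals and $b_\pm$ are now multiples of $P_\pm$ supported in balls of radius $\delta$ around points $z_\pm=(x_\pm,p_\pm,Q_\pm)$. These points lie in a compact set independent of $\delta$, on which $|v|\le M$.

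\medskip
\emph{Step 2: different positions or colours.} Suppose that the distance between $(x_+,Q_+)$ and $(x_-,Q_-)$ is at least $3\delta$. We choose a scalar cutoff $\zeta(x,Q)$ with $\zeta b_+=b_+$ and $\zeta b_-=0$. The operator $Z=\Op(\zeta)$ is multiplication by a matrix valued function of $x$, so $\rho[ZX]=\rho[XZ]$. Moreover, $Z\Sigma\Op(b_+)=\Sigma\Op(b_+)+\eps R$ and $\Op(b_-)Z=\eps R$. Hence
\[ \rho[\Sigma W]=\rho[Z\Sigma W]+O(\eps)=\rho[\Sigma WZ]+O(\eps)=O(\eps). \]

\medskip
\emph{Step 3: nearby positions and colours.} Suppose now that this distance is less than $3\delta$. We fix $s_0\in I$ and put $\nu=e_+(s_0,z_+)-e_-(s_0,z_-)$. By \eqref{eq:gap} and the smoothness of $\bar A$,
\begin{equation}\label{eq:nu}
\nu\ge|p_+-p_-|+2\kappa-C\delta .
\end{equation}
Let $\psi_\pm(p)$ be cutoffs which equal $1$ for $|p-p_\pm|\le\delta$ and vanish for $|p-p_\pm|\ge2\delta$. Then $W=\psi_+(-i\eps\nabla)W\psi_-(-i\eps\nabla)+O(\eps)$, and $\Sigma$ commutes with these cutoffs. Consequently
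\[ \rho[\Sigma W]=\mathbb F\rho[\Sigma W]+O(\eps), \]
where $\mathbb F$ is the projection onto the frequencies $\eta$ with $\eps|\eta|\le|p_+-p_-|+4\delta$. By \eqref{eq:nu}, $\nu-\eps\omega\ge\kappa$ on the range of $\mathbb F$ if $\delta$ is small.

Let $\theta_\pm=e_\pm-e_\pm(s_0,z_\pm)$. For $s\in I$ we have $|\theta_\pm|\le C_1\delta$ on the support of $b_\pm$, with $C_1$ independent of $\delta$. Therefore every $C^m$ norm of $\theta_\pm^jb_\pm$ is at most $C_{m,\delta}(2C_1\delta)^j$, for all $j\ge0$. We define
\[ W_{jl}=\Op(\theta_+^jb_+)\,w\Op(\theta_-^lb_-),\qquad I_{jl}=\int_Ids\;e^{is\omega}\,\mathbb F\rho[\Sigma W_{jl}]. \]
We have $i\eps\partial_sw=[\wt H,w]$, $b_+h=e_+b_+$ and $hb_-=e_-b_-$. Lemma \ref{lm:calc}(ii) thus gives
\[ i\eps\,\partial_sW_{jl}=\nu W_{jl}+W_{j+1,l}-W_{j,l+1}+\eps\,\mathcal E_{jl}, \]
with $\tn{W_{jl}}+\tn{\mathcal E_{jl}}\le C_\delta(2C_1\delta)^{j+l}$. Integrating by parts in $s$, we obtain
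\[ \big\|(\nu-\eps\omega)I_{jl}+I_{j+1,l}-I_{j,l+1}\big\|_\eps\le C_\delta\,\eps\,(2C_1\delta)^{j+l}. \]
The numbers $\mu_m=\max_{j+l=m}\|I_{jl}\|_\eps$ therefore satisfy
\[ \kappa\mu_m\le2\mu_{m+1}+C_\delta\,\eps\,(2C_1\delta)^m,\qquad\mu_m\le C_\delta(2C_1\delta)^m . \]
We choose $\delta$ so small that, in addition, $8C_1\delta\le\kappa$. Iterating the first inequality, and using the second one to see that $(2/\kappa)^m\mu_m\to0$, we conclude that $\mu_0\le C\eps$. This is the required bound.
\end{proof}

\end{document}
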